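\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{An Optimal Gradient Method with Memory\\ for Relatively Smooth Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider composite convex problems whose differentiable part is $L$-smooth relative to a prox-function. For general prox-functions, the rate $O(LD/T)$ of the Bregman Gradient Method cannot be improved. Here $T$ is the number of oracle calls and $D$ is the Bregman distance to the solution. We show that acceleration is possible for every self-concordant prox-function. This covers the logarithmic and polynomial prox-functions that motivated the notion of relative smoothness. Our method keeps a piece-wise linear model of the objective, in which two pieces suffice. It converges as $O(LD(1+M\sqrt D)/T^2)$ in any dimension, where $M$ is the constant of self-concordance. We also prove a matching lower bound, valid for all deterministic and randomized methods that know the prox-function completely. Thus the optimal accelerated rate for this class grows as $D^{3/2}$, in contrast to the linear growth in the Euclidean case.
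\end{abstract}

\section{Introduction}

\subsection{Motivation}

Many objective functions, such as those of Poisson inverse problems and of $D$-optimal design, do not have a Lipschitz continuous gradient. Their curvature is nevertheless dominated by that of a simple prox-function $d$. Under this condition of \emph{relative smoothness}, the Gradient Method with the Bregman distance of $d$ converges as $O(LD/T)$ \cite{BBT,LFN}. Since these papers, a central question has been whether the rate can be improved to $O(1/T^2)$, as it can for a quadratic $d$.

The known answers are partial or negative. Hanzely, Richt\'arik and Xiao \cite{HRX} analysed schemes of the type introduced in \cite{AT}. They obtained the rate $O(1/T^2)$ under a uniform triangle scaling inequality, which fails for the logarithmic prox-function. For that function they observed acceleration in experiments and certified it a posteriori. Asymptotic acceleration was proved in \cite{SPAG} for smooth strongly convex prox-functions with Lipschitz continuous Hessian. On the other hand, Dragomir, Taylor, d'Aspremont and Bolte \cite{DTAB} proved that $O(LD/T)$ is optimal for Bregman first-order methods when $d$ is arbitrary. So some regularity of $d$ is necessary. To be useful, it has to hold for the prox-functions that appear in applications.

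Nesterov and Florea \cite{NF} proposed another way to speed up the Gradient Method in this setting. They replaced its linear model by the maximum of several stored linearizations. This works well in their experiments, but their worst-case bound is that of the method without memory. Accelerated methods with piece-wise linear models are available when smoothness is measured in a fixed norm \cite{Florea,Lan,LZ,MBGM}.

In this paper we show that a piece-wise linear model gives provable acceleration in Bregman geometry as soon as $d$ is \emph{self-concordant}. The objective itself need not be self-concordant, or even twice differentiable. We also find the best possible rate for this class. It is of the order
\begin{equation}\label{eq-Main}
\frac{LD}{T^2}\,\min\big\{1+M\sqrt D,\;T\big\},
\end{equation}
where $M$ is the constant of self-concordance. Our upper and lower bounds agree up to an absolute constant when $T\ge M\sqrt D\,\ln 3T$, and up to the factor $\ln 3T$ for smaller $T$. So acceleration starts after about $M\sqrt D$ steps, and no method can start it much earlier. For a small accuracy $\epsilon$ and $M^2D\geq1$, the complexity is $\Theta(D^{3/4}\sqrt{LM/\epsilon})$. To our knowledge, even for the logarithmic prox-function no a priori bound in terms of $L$ and $D$ was known to decrease faster than $1/T$.

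Several of our tools are borrowed. Moving by a small fraction towards the solution of a model problem is the mechanism of Lan's accelerated level method \cite{Lan}; see also \cite{DN,MBGM}. Aggregation of cuts is due to Kiwiel \cite{Kiwiel}. The decrease predicted by the model is a classical potential for bundle methods, used most recently in \cite{LZ}. Tying the step size to the length of the step resembles the rule of Monteiro and Svaiter \cite{MS}. The new point is how these tools are combined. The usual accelerated schemes measure one displacement at two distant points, which is why they need triangle scaling. We centre every auxiliary problem at the current point and let the model carry the momentum. The model stays valid when the local metric changes, and the cost of this change is controlled by a potential containing the \emph{square root} of the predicted decrease.

\subsection{Contents}

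In Section~\ref{sc-Method} we describe one iteration of the method and prove that it decreases a potential function. Its auxiliary problems have the same form as those in \cite{NF}. In Section~\ref{sc-Rate} we derive the upper bound (\ref{eq-Main}) and an accelerated linear rate for relatively strongly convex functions. In Section~\ref{sc-Lower} we prove the lower bound. We make no attempt to optimize the absolute constants.

\subsection{Notation and generalities}

Let $\E$ be a finite-dimensional real vector space. The prox-function $d$ is closed and convex, has an open domain, and is three times continuously differentiable there, with $\nabla^2d\succ0$. It defines the local norms and the Bregman distance
\[
\|h\|_x=\la\nabla^2d(x)h,h\ra^{1/2},\qquad \|g\|_x^*=\la g,[\nabla^2d(x)]^{-1}g\ra^{1/2},
\]
\[
\beta(x,y)=d(y)-d(x)-\la\nabla d(x),y-x\ra .
\]
We put $\beta(x,y)=+\infty$ for $y\notin\dom d$. We often use the identity
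\begin{equation}\label{eq-Three}
\la\nabla d(x)-\nabla d(y),y-u\ra=\beta(x,u)-\beta(y,u)-\beta(x,y).
\end{equation}

\begin{assumption}\label{as-SC}
The function $d$ is self-concordant with a constant $M\ge0$:
\[
|D^3d(x)[h,h,h]|\le 2M\|h\|_x^3,\qquad x\in\dom d,\ h\in\E .
\]
\end{assumption}

Quadratic functions have $M=0$. The functions $-\sum_i\ln x^{(i)}$ and $-\ln\det X$, and all other self-concordant barriers, have $M=1$. For the Euclidean norm $|\cdot|$, the function $\frac12|x|^2+\frac14|x|^4$ has $M\le2$. Every strongly convex $C^3$ function with Lipschitz continuous Hessian is also self-concordant. The Shannon entropy is not.

We need the following standard facts \cite[Section 5.1]{Nes}. Let $x\in\dom d$ and $s=\|y-x\|_x$. Then
\begin{equation}\label{eq-Low}
\beta(x,y)\ge\frac{s^2}{2(1+Ms)} .
\end{equation}
If $Ms<1$, then $y\in\dom d$ and
\begin{equation}\label{eq-Hess}
(1-Ms)^2\nabla^2d(x)\preceq\nabla^2d(y)\preceq\frac{\nabla^2d(x)}{(1-Ms)^{2}},\qquad
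\beta(x,y)\le\frac{s^2}{2(1-Ms)} .
\end{equation}

\section{Accelerated method with memory}\label{sc-Method}

Our problem is
\begin{equation}\label{prob}
\min_x\ \{F(x)=f(x)+\psi(x)\}.
\end{equation}
Here $\psi$ is a simple proper closed convex function on $\E$. The function $f$ is given by a first-order oracle. It is differentiable on $\dom d$ and satisfies, for some $L>0$,
\begin{equation}\label{eq-RS}
0\le f(z)-f(y)-\la\nabla f(y),z-y\ra\le L\beta(y,z),\qquad y,z\in\dom d .
\end{equation}
We put $F=+\infty$ outside $\dom d$ and assume that $\dom F\neq\emptyset$. Denote
\[
l_y(z)=f(y)+\la\nabla f(y),z-y\ra+\psi(z),\qquad z\in\E .
\]
Then $l_y\le F\le l_y+L\beta(y,\cdot)$.

A \emph{state} of the method consists of a point $x\in\dom F$, a scaling coefficient $A>0$, and an affine function $c\le F$, called the aggregate cut. The decrease predicted by this cut is measured by
\begin{equation}\label{def-W}
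W=\max_{v}\Big\{A[F(x)-c(x+v)]-\tfrac12\|v\|_x^2\Big\}
=A[F(x)-c(x)]+\tfrac12\big(A\|\nabla c\|_x^*\big)^2\ \ge0 .
\end{equation}
The state determines the parameters of the next step:
\begin{equation}\label{def-Par}
\Lambda=\sqrt{1+M^2W},\qquad
\alpha=\frac1{100\sqrt{\Lambda(\Lambda+LA)}},\qquad
A_+=\frac A{1-\alpha},\qquad a=\alpha A_+=A_+-A .
\end{equation}
This choice ensures that
\begin{equation}\label{eq-Small}
\alpha\le\alpha\Lambda\le\frac1{100},\qquad
t:=5M\alpha\sqrt W\le5\alpha\Lambda\le\frac1{20},\qquad
\theta:=LA_+\alpha^2\le\frac1{5000\Lambda}.
\end{equation}

A \emph{model} is any closed convex function $\ell$ with $c\le\ell\le F$. For a model $\ell$, our auxiliary problem is
\begin{equation}\label{prob-Aux}
U(\ell)=\max_v\Big\{A_+[F(x)-\ell(x+v)]-\frac1{\alpha^2}\beta(x,x+\alpha v)\Big\}.
\end{equation}
The model is evaluated at the point $x+v$, which may be far away and even outside $\dom d$. The prox-function is evaluated at $x+\alpha v$, which turns out to be close to $x$.

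\begin{lemma}\label{lm-Short}
Problem (\ref{prob-Aux}) has a unique solution $v(\ell)$. Moreover, $U(\ell)\ge0$ and $\|v(\ell)\|_x\le5\sqrt W$.
\end{lemma}
\begin{proof}
The objective is strictly concave, upper semicontinuous, and nonnegative at $v=0$. Since $\ell\ge c$, all points where it is nonnegative belong to the convex set
\[
V=\big\{v:\ \alpha^{-2}\beta(x,x+\alpha v)\le A_+[F(x)-c(x+v)]\big\}\ni0 .
\]
It suffices to show that $\|v\|_x\le5\sqrt W$ on $V$. If $W=0$, then $V=\{0\}$. If $W>0$ and the bound fails, then $V$ contains a point with $\|v\|_x=5\sqrt W$. By (\ref{eq-Low}) and (\ref{def-W}), this gives
\[
\frac{25W}{2(1+t)}\le\frac{W+\sqrt{2W}\cdot5\sqrt W}{1-\alpha},
\]
which contradicts (\ref{eq-Small}).
\end{proof}

One iteration of the method is as follows.
\begin{equation}\label{it}
\begin{array}{|rl|}
\hline &\\[-2mm]
\textbf{Input:}&\text{State $(x,A,c)$ and a model $\ell$.}\\[1mm]
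\textbf{Iteration:}&\text{1. Compute $\alpha$, $a$, $A_+$ by (\ref{def-W}) and (\ref{def-Par}).}\\[1mm]
&\text{2. Set $\hat v=v(\ell)$ and $y=x+\alpha\hat v$.}\\[1mm]
&\text{3. Call the oracle at $y$ and set $\ell_+=\max\{\ell,l_y\}$.}\\[1mm]
&\text{4. Set $v=v(\ell_+)$, $z=x+v$ and $x_+=x+\alpha v$.}\\[1mm]
&\text{5. Set $c_+(\cdot)=\ell_+(z)+\frac1a\la\nabla d(x)-\nabla d(x_+),\cdot-z\ra$.}\\[1mm]
\textbf{Output:}&\text{State $(x_+,A_+,c_+)$.}\\[2mm]
\hline
\end{array}
\end{equation}
The optimality condition for (\ref{prob-Aux}) says that $\nabla c_+\in\partial\ell_+(z)$. Hence $c_+\le\ell_+\le F$, and the output is indeed a state. Each iteration needs two oracle calls: one at $y$, and one for the value $f(x_+)$.

\begin{remark}\label{rm-Aux}
Let $\ell=\max_j l_{y_j}$, and let $e_j=F(x)-l_{y_j}(x)$ be the linearization errors. In the variable $w=x+\alpha v$, problem (\ref{prob-Aux}) becomes
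\[
\min_w\Big\{\max_j\big[\la\nabla f(y_j),w-x\ra-\alpha e_j\big]
+\alpha\psi\Big(x+\frac{w-x}\alpha\Big)+\frac1a\beta(x,w)\Big\}.
\]
This is the auxiliary problem of \cite{NF}, with the errors discounted by $\alpha$ and with $\psi$ contracted towards $x$. The step $a$ is allowed to be much larger than $1/L$.

By the sum rule for subdifferentials, there are multipliers $\lambda_j\ge0$ with $\sum_j\lambda_j=1$, indexed by the pieces of $\ell_+$, such that
\begin{equation}\label{eq-Agg}
c_+\le\sum_j\lambda_jl_{y_j}.
\end{equation}
As the next model we can take $\ell_+$ itself, or its active pieces, or only the right-hand side of (\ref{eq-Agg}). With the last choice, no auxiliary problem has more than two linear pieces.
\end{remark}

Let $W_+$ be the value (\ref{def-W}) for the new state. Denote
\[
r=\|v\|_x,\qquad \Delta=\alpha^{-2}\beta(y,x_+),\qquad Y=(1-\alpha)U(\ell_+).
\]
By Lemma~\ref{lm-Short}, the Hessian bounds in (\ref{eq-Hess}) hold on the triangle with vertices $x,y,x_+$, with $t$ in place of $Ms$. Next, $F(x_+)\le l_y(x_+)+L\alpha^2\Delta$, where $l_y$ is convex and $x_+=(1-\alpha)x+\alpha z$. Therefore
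\begin{equation}\label{eq-Primal}
A_+F(x_+)\le AF(x)+a\ell_+(z)+\theta\Delta .
\end{equation}
This is the only place in the analysis of (\ref{it}) where relative smoothness is used. The following lemma shows that a large error $\Delta$ forces $W$ to decrease.

\begin{lemma}\label{lm-W}
We have
\begin{align}
W_+&\le Y+\theta\Delta+26\alpha\Lambda r^2,\label{eq-W1}\\
W_+&\le W-0.8\,\Delta+32\alpha\Lambda r^2.\label{eq-W2}
\end{align}
\end{lemma}
\begin{proof}
By (\ref{eq-Primal}) and the definition of $Y$,
\[
A_+[F(x_+)-\ell_+(z)]\le A[F(x)-\ell_+(z)]+\theta\Delta
=Y+\frac{1-\alpha}{\alpha^2}\beta(x,x_+)+\theta\Delta .
\]
Since $x_+-z=\frac{1-\alpha}\alpha(x-x_+)$, we also have
\[
A_+[c_+(x_+)-\ell_+(z)]=\frac{1-\alpha}{\alpha^2}[\beta(x,x_+)+\beta(x_+,x)].
\]
Subtract this equality and use $\beta(x_+,x)\ge\frac12(1-t)^2\alpha^2r^2$. We get
\[
A_+[F(x_+)-c_+(x_+)]\le Y+\theta\Delta-\tfrac12(1-\alpha)(1-t)^2r^2 .
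\]
Further, $A_+\nabla c_+=-\bar Hv$, where $\bar H$ is the average of $\nabla^2d$ over $[x,x_+]$. By (\ref{eq-Hess}),
\[
A_+\|\nabla c_+\|^*_{x_+}\le(1-t)^{-1}\|\bar Hv\|_x^*\le(1-t)^{-3}r .
\]
For $t\le\frac1{20}$ we have $(1-t)^{-6}\le1+8t$. Hence
\[
W_+\le Y+\theta\Delta+\tfrac12(10t+\alpha)r^2,
\]
and (\ref{eq-W1}) follows from (\ref{eq-Small}).

Now let $\hat r=\|\hat v\|_x$. Using $\ell\ge c$, (\ref{def-W}) and (\ref{eq-Low}), we obtain
\[
(1-\alpha)U(\ell)\le W+\frac{\hat r^2}2-\frac{(1-\alpha)\hat r^2}{2(1+t)}
\le W+\frac{\alpha+t}2\,\hat r^2\le W+3\alpha\Lambda\hat r^2 .
\]
The optimality condition at $\hat v$ and identity (\ref{eq-Three}) show that the objective of (\ref{prob-Aux}) for the model $\ell$ is at most $U(\ell)-\Delta$ at the point $v$. As $\ell_+\ge\ell$, this gives $U(\ell_+)\le U(\ell)-\Delta$. Finally, $\Delta\ge\frac12(1-t)^2\|v-\hat v\|_x^2$, so $\hat r^2\le2r^2+5\Delta$. Thus
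\[
Y\le W+6\alpha\Lambda r^2-(1-\alpha-15\alpha\Lambda)\Delta\le W+6\alpha\Lambda r^2-0.84\,\Delta .
\]
Together with (\ref{eq-W1}), this proves (\ref{eq-W2}).
\end{proof}

The term $\alpha\Lambda r^2$ in (\ref{eq-W2}) contains the cost of changing the metric. Progress in the Bregman distance will pay only for $\alpha r^2$, so we have to divide (\ref{eq-W2}) by $\Lambda$. For this purpose we use the concave function
\[
\varphi(W)=\frac{2W}{1+\sqrt{1+M^2W}},\qquad \varphi'(W)=\frac1\Lambda,\qquad 0\le\varphi(W)\le W .
\]
For a fixed $u\in\dom F$, define the potential of a state by
\[
\mathcal P=A[F(x)-F(u)]+\beta(x,u)+\tfrac1{100}\varphi(W).
\]

\begin{theorem}\label{th-Step}
One iteration (\ref{it}) ensures that
\begin{align}
\mathcal P-\mathcal P_+&\ge a[F(u)-c_+(u)]\ \ge\ 0,\label{eq-P1}\\
\alpha W&\le A_+[F(x)-F(x_+)]+2(\mathcal P-\mathcal P_+).\label{eq-P2}
\end{align}
\end{theorem}
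\begin{proof}
Write $z-u=(x_+-u)+\frac{1-\alpha}\alpha(x_+-x)$. By (\ref{eq-Three}) and (\ref{eq-Hess}),
\begin{align*}
a[\ell_+(z)-c_+(u)]&=\la\nabla d(x)-\nabla d(x_+),z-u\ra\\
&\le\beta(x,u)-\beta(x_+,u)-(1-\alpha)(1-t)^2\alpha r^2 .
\end{align*}
Substitute this into (\ref{eq-Primal}), and use the inequality $\varphi(W_+)\le\varphi(W)+(W_+-W)/\Lambda$. We get
\[
\mathcal P-\mathcal P_+\ge a[F(u)-c_+(u)]+R,\qquad
R:=0.89\,\alpha r^2-\theta\Delta+\frac{W-W_+}{100\Lambda}.
\]
By (\ref{eq-W2}) and (\ref{eq-Small}),
\begin{equation}\label{eq-R}
R\ge\tfrac12\alpha r^2+\frac\Delta{200\Lambda}\ge\tfrac12\alpha r^2+3\theta\Delta\ge0 .
\end{equation}
This proves (\ref{eq-P1}). For (\ref{eq-P2}) we add three inequalities:
\begin{align*}
\alpha(W-W_+)&\le\max\Big\{0,\frac{W-W_+}{100\Lambda}\Big\}\le R+\theta\Delta,\\
\alpha W_+&\le\alpha Y+\theta\Delta+0.26\,\alpha r^2,\\
\alpha Y&\le a[F(x)-\ell_+(z)]\le A_+[F(x)-F(x_+)]+\theta\Delta .
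\end{align*}
They follow from the definition of $R$, from (\ref{eq-W1}), and from (\ref{eq-Primal}), respectively. In view of (\ref{eq-R}), their sum gives $\alpha W\le A_+[F(x)-F(x_+)]+2R$.
\end{proof}

\section{Rate of convergence}\label{sc-Rate}

Let the states $(x_k,A_k,c_k)$, $0\le k\le N$, be generated by repeating (\ref{it}) with arbitrary models. By (\ref{eq-P1}),
\begin{equation}\label{eq-Gap}
\delta_k:=F(x_k)-F(u)\le\mathcal P_0/A_k .
\end{equation}
It remains to estimate the growth of $A_k$. Single steps can be short, since $W_k$ can be large. However, (\ref{eq-P2}) bounds $W_k$ on average.

\begin{lemma}\label{lm-Growth}
Suppose that $\delta_k\ge0$ for $0\le k\le N$, and let $\bar\Lambda=\sqrt{1+5M^2\mathcal P_0}$. Then
\[
N\le100\sqrt{A_N}\,\Big[\frac{\bar\Lambda}{\sqrt{A_0}}+3^{3/4}\sqrt{L\bar\Lambda}\Big].
\]
\end{lemma}
\begin{proof}
All sums below are over $0\le k<N$. Multiply (\ref{eq-P2}) by $A_{k+1}$ and sum by parts. The potentials are nonnegative and nonincreasing, so
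\[
\sum a_kW_k\le A_0^2\delta_0+\sum(A_{k+1}^2-A_k^2)\delta_k+2A_N\mathcal P_0\le5A_N\mathcal P_0 .
\]
Here we used (\ref{eq-Gap}) and $A_{k+1}^2-A_k^2\le3a_kA_k$. Consequently, $\sum a_k\Lambda_k^2\le A_N\bar\Lambda^2$.

On the other hand, (\ref{def-Par}) implies
\[
1\le100\,a_k\Big[\frac{\Lambda_k}{A_{k+1}}+\Big(\frac{L\Lambda_k}{A_{k+1}}\Big)^{1/2}\Big].
\]
Summing and applying H\"older's inequality, we get
\[
\frac N{100}\le\Big(\sum a_k\Lambda_k^2\Big)^{1/2}\Big(\sum\frac{a_k}{A_{k+1}^2}\Big)^{1/2}
+\sqrt L\,\Big(\sum a_k\Lambda_k^2\Big)^{1/4}\Big(\sum\frac{a_k}{A_{k+1}^{2/3}}\Big)^{3/4}.
\]
Comparison with integrals gives $\sum a_kA_{k+1}^{-2}\le1/A_0$ and $\sum a_kA_{k+1}^{-2/3}\le3A_N^{1/3}$.
\end{proof}

We obtain the initial state from the usual Gradient Method,
\begin{equation}\label{met-GM}
p_{k+1}=\arg\min_p\{l_{p_k}(p)+L\beta(p_k,p)\}.
\end{equation}
As is customary, we assume that these minima are attained. This method does not increase $F$, and it satisfies
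\begin{equation}\label{eq-GM}
\beta(p_{k+1},u)\le\Big(1-\frac\mu L\Big)\beta(p_k,u)-\frac1L[F(p_{k+1})-F(u)],\qquad u\in\dom F,
\end{equation}
see \cite{BBT,LFN}. Here $\mu\geq0$ is any constant for which the left-hand side of (\ref{eq-RS}) can be replaced by $\mu\beta(y,z)$. For now we take $\mu=0$. The complete method is as follows.
\begin{equation}\label{met}
\begin{array}{|l|}
\hline \\[-2mm]
\text{\textbf{Choose} $p_0\in\dom F$ and an integer $N\ge1$.}\\[1mm]
\text{1. Make $2N$ steps (\ref{met-GM}). Find $j\in[N,2N)$ with the least $F(p_j)-F(p_{j+1})$.}\\[1mm]
\text{2. Set $x_0=p_j$, $A_0=N/L$, the first model $l_{p_j}$, and}\\[1mm]
\qquad c_0(\cdot)=l_{p_j}(p_{j+1})+L\la\nabla d(p_j)-\nabla d(p_{j+1}),\cdot-p_{j+1}\ra .\\[1mm]
\text{3. Make $N$ iterations (\ref{it}).}\\[1mm]
\text{\textbf{Return} the best point $\hat x$ among all $p_k$ and $x_k$.}\\[2mm]
\hline
\end{array}
\end{equation}
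The optimality condition for (\ref{met-GM}) gives $c_0\le l_{p_j}$. The method makes at most $4N+1$ oracle calls. It needs no estimate of the distance to the solution.

\begin{theorem}\label{th-Rate}
Let $u\in\dom F$, $D=\beta(p_0,u)$ and $\Lambda_*=\max\{1,M\sqrt D\}$. Then the output of (\ref{met}) satisfies
\[
F(\hat x)-F(u)\le\min\Big\{\frac{LD}{2N},\ C\,\frac{LD\Lambda_*}{N^2}\Big\},
\]
where $C$ is an absolute constant.
\end{theorem}
\begin{proof}
We may assume that $D>0$ and that $F\ge F(u)$ at all points $p_k$ and $x_k$, since otherwise the claim is trivial. Then (\ref{eq-GM}) gives
\[
\beta(p_k,u)\le D,\qquad F(p_k)-F(u)\le LD/k .
\]
This proves the first bound. It also proves the second one if $N<\Lambda_*$. So let $N\ge\Lambda_*$.

By the choice of $j$, we have $F(p_j)-F(p_{j+1})\le LD/N^2$. Therefore
\[
[F(x_0)-c_0(x_0)]+L\beta(p_{j+1},p_j)=F(p_j)-l_{p_j}(p_{j+1})-L\beta(p_j,p_{j+1})\le\frac{LD}{N^2},
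\]
and both terms on the left are nonnegative. Let $s=\|\nabla c_0\|_{x_0}^*/L$. By (\ref{eq-Three}), for every $h$,
\[
\beta(p_{j+1},p_j)\ge-\tfrac1L\la\nabla c_0,h\ra-\beta(p_j,p_j+h).
\]
Choose the best direction $h$ with $\|h\|_{x_0}=s/(1+Ms)$ and apply (\ref{eq-Hess}). This gives
\[
\frac{s^2}{2(1+Ms)}\le\frac D{N^2}.
\]
Since $M\le N/\sqrt D$, we conclude that $s\le(1+\sqrt3)\sqrt D/N$. Hence
\[
W_0\le\frac DN+\frac{N^2s^2}2\le5D,\qquad\mathcal P_0\le3D,\qquad\bar\Lambda\le4\Lambda_* .
\]
As $LA_0=N\ge\Lambda_*$, Lemma~\ref{lm-Growth} yields $N\le900\sqrt{L\Lambda_*A_N}$. Thus
\begin{equation}\label{eq-AN}
A_N\ge10^{-6}\frac{N^2}{L\Lambda_*},
\end{equation}
and the second bound follows from (\ref{eq-Gap}) with $C=3\cdot10^6$.
\end{proof}

\begin{remark}
Let $d(x)=-\sum_{i=1}^n\ln x^{(i)}$, let $\psi$ be the indicator of the standard simplex, and let $p_0$ be its centre. This setting contains $D$-optimal design, with $L=1$ \cite{LFN}. For $x\in\dom F$, the point $u=(1-\eta)x+\eta p_0$ has $\beta(p_0,u)\le n\ln\frac1\eta$. Take $\eta=\epsilon/(2V)$, where $V=F(p_0)-\inf F\geq\epsilon$. Then Theorem~\ref{th-Rate} gives an $\epsilon$-solution after
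\[
O\Big(1+\Big(n\ln\frac{2V}\epsilon\Big)^{3/4}\sqrt{\frac L\epsilon}\,\Big)
\]
oracle calls, even if the infimum is approached at the boundary. The corresponding bound for the Gradient Method is $O(\frac{Ln}\epsilon\ln\frac{2V}\epsilon)$.
\end{remark}

Now let $\mu>0$ and $\kappa=L/\mu$. The Gradient Method needs $O(\kappa)$ steps to halve the distance to the solution $x^*$. The usual restart argument does not apply directly here. The reason is that the residual in function value bounds $\beta(x^*,x)$, whereas a restart needs $\beta(x,x^*)$. We avoid this difficulty by averaging in the dual space.

\begin{theorem}\label{th-Strong}
Suppose that $\mu>0$ and a bound $D\ge\beta(p_0,x^*)$ are known, and let $0<\epsilon\le D/2$. Then a point $p\in\dom F$ with $\beta(p,x^*)\le\epsilon$ and $F(p)-F(x^*)\le L\epsilon$ can be found in
\[
O\Big(\sqrt\kappa\,\Big[(M^2D)^{1/4}+\ln\frac D\epsilon\Big]\Big)
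\]
oracle calls.
\end{theorem}
\begin{proof}
We show that $O(\sqrt{\kappa\Lambda_*})$ calls suffice to replace $D$ by $D/2$. If $\Lambda_*>\kappa$, this is done by $\lceil\kappa\rceil$ steps of (\ref{met-GM}).

Otherwise, run (\ref{met}) with $N=\lceil2\cdot10^6\sqrt{\kappa\Lambda_*}\,\rceil$, using models formed as in Remark~\ref{rm-Aux}. Take $u=x^*$. By (\ref{eq-AN}), we have $A_N\ge2A_0$ and $A_N-A_0\ge6/\mu$. Let $\lambda_{kj}$ be the multipliers in (\ref{eq-Agg}) at iteration $k$. Relative strong convexity gives
\[
F(x^*)-c_{k+1}(x^*)\ge\mu\sum_j\lambda_{kj}\beta(y_j,x^*).
\]
Summing (\ref{eq-P1}), we obtain
\[
\sum_j\pi_j\beta(y_j,x^*)\le\frac{\mathcal P_0}{\mu(A_N-A_0)}\le\frac D2,
\qquad \pi_j:=\frac{\sum_ka_k\lambda_{kj}}{A_N-A_0},\qquad\sum_j\pi_j=1 .
\]
The range of $\nabla d$ is the interior of the domain of the conjugate function $d^*$, so it is convex. Define $\bar y$ by $\nabla d(\bar y)=\sum_j\pi_j\nabla d(y_j)$. The quantity
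\[
\beta(y,x^*)=d^*(\nabla d(y))-\la\nabla d(y),x^*\ra+d(x^*)
\]
is convex in $\nabla d(y)$. Hence $\beta(\bar y,x^*)\le D/2$. By (\ref{eq-GM}), one step of (\ref{met-GM}) from $\bar y$ gives a point of $\dom F$ with the same bound.

It remains to sum the costs for $D,D/2,D/4,\dots$ and to make one last step (\ref{met-GM}), which gives the bound on the function value.
\end{proof}

\section{Lower complexity bound}\label{sc-Lower}

When $M^2D\le16$, Theorem~\ref{th-Rate} matches the classical bound $\Omega(LD/T^2)$ for a quadratic prox-function \cite{NY}. We now treat the remaining case. A method may be randomized and may use $d$ in any way. It learns about $f$ only through a \emph{local} oracle, whose answer at $x$ depends only on the germ of $f$ at $x$.

\begin{theorem}\label{th-Lower}
Let $L,M,D>0$ with $M^2D\ge16$, and let $T\ge2$. There are a dimension $n$, polynomial in $T$, a prox-function $d$ on $\R^n$ satisfying Assumption~\ref{as-SC}, and a random function $f$ with the following properties.
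\begin{enumerate}
\item The function $f$ always satisfies (\ref{eq-RS}) and has a minimizer $x^*$ with $\beta(0,x^*)\le D$.
\item For every method making $T$ oracle calls, its output $\hat x$ satisfies, with probability at least $\frac12$,
\[
f(\hat x)-f(x^*)\ge\frac1{35000}\cdot\frac{LD}{T^2}\,\min\Big\{M\sqrt D,\ \frac T{\ln3T}\Big\}.
\]
\end{enumerate}
\end{theorem}

The proof follows the classical pattern of a maximum of hidden linear functions with decreasing offsets \cite{NY}, smoothed locally \cite{GN} and placed at random \cite{DG}. The new ingredient is the geometry. The hidden coordinates are split into $K$ blocks. In each block the prox-function is quadratic near the origin and almost linear far from it. The solution has norm $K$ in every hidden block, so its Bregman distance is of order $K^2$, while its squared Euclidean norm is $K^3$. We have to prevent a method from exploiting the low curvature far from the origin. This is done by letting the offsets grow with the norms of the blocks.

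\subsection{The prox-function}

Fix positive integers $K$ and $m\ge\ln2K$, and put
\[
J=Km,\quad\gamma=26m^{3/2},\quad\Theta=8J^2,\quad\lambda=10J\Theta,\quad
n_1=\lambda^2JK^3,\quad n_2=m+64J^2\gamma^2 .
\]
A point $x\in\R^n$, $n=n_1n_2$, consists of $n_1$ blocks $x_{[b]}\in\R^{n_2}$. Define
\[
\sigma_{[b]}(x)=\sqrt{1+|x_{[b]}|^2},\qquad
\chi(\sigma)=2\sigma-\ln\sigma+\frac{\sigma\ln\sigma}m,
\]
\begin{equation}\label{def-d}
d(x)=3\sum_{b=1}^{n_1}\chi(\sigma_{[b]}(x))+\frac{3|x|^2}{2K^3}.
\end{equation}
Below, primes on $\sigma=\sigma_{[b]}$ denote derivatives along a direction $h$. We have
\[
\sigma'=\frac{\la x_{[b]},h_{[b]}\ra}\sigma,\qquad
\sigma''=\frac{|h_{[b]}|^2-\sigma'^2}\sigma\ge0,\qquad
\sigma'''=-\frac{3\sigma'\sigma''}\sigma .
\]

\begin{lemma}\label{lm-d}
The function (\ref{def-d}) satisfies Assumption~\ref{as-SC} with $M=1$, and
\begin{equation}\label{eq-Norm}
\|h\|_x^2\ge3\sum_b\Big[\sigma_{[b]}''+\frac{\sigma_{[b]}'^2}{m\sigma_{[b]}}\Big]+\frac{3|h|^2}{K^3}.
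\end{equation}
\end{lemma}
\begin{proof}
For $\sigma\ge1$ we have
\[
\chi'\ge1,\qquad\chi''=\frac1{\sigma^2}+\frac1{m\sigma},\qquad
0\le\chi'-\sigma\chi''\le\chi',\qquad|\chi'''|\le\frac{2\chi''}\sigma .
\]
The second derivative of $\chi\circ\sigma$ along $h$ is $S=\chi''\sigma'^2+\chi'\sigma''$. This gives (\ref{eq-Norm}), and also $|\sigma'|/\sigma\le\sqrt S$. The third derivative is
\[
\chi'''\sigma'^3-3\frac{\sigma'}\sigma(\chi'-\sigma\chi'')\sigma'' ,
\]
and its absolute value is at most $3S|\sigma'|/\sigma\le3S^{3/2}$. After multiplying the function by $3$, the factor $3$ in this bound becomes $\sqrt3\le2$. Summation over the blocks and addition of a convex quadratic function preserve the inequality.
\end{proof}

\subsection{The objective function}

Choose uniformly at random an ordered list of $K$ distinct blocks. In each of them, choose independently and uniformly an ordered list of $m$ distinct coordinate vectors. Enumerate these vectors, block after block, as $e_1,\dots,e_J$. Write each index as $\tau=m(i-1)+j$ with $1\le j\le m$, and let $i=i(\tau)$. We write $\sigma_i$, $x_i$, $h_i$ for the quantities related to the $i$th chosen block. Put
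\[
Z(x)=\frac1{n_1}\sum_{b=1}^{n_1}(\sigma_{[b]}(x)-1),\qquad
o_i(x)=5m(2K-i)(1+\Theta Z(x)),
\]
\[
\rho_\tau=3m+2-2j\in[m+2,3m].
\]
For $w\in\R^J$, let $\bar w_i=\sum_{i(\tau)=i}w_\tau$. Define
\[
H(x,w)=\sum_{\tau=1}^Jw_\tau\big[\rho_\tau\sigma_{i(\tau)}-\gamma\la e_\tau,x\ra+o_{i(\tau)}\big]
-\frac12\sum_{i=1}^K\sigma_i\Big[\sum_{i(\tau)=i}w_\tau^2+m\bar w_i^2\Big],
\]
\begin{equation}\label{def-Phi}
\Phi(x)=\max\Big\{H(x,w):\ w\ge0,\ \sum_\tau w_\tau\le1\Big\}.
\end{equation}
For feasible $w$, the explicit coefficient of $\sigma_i$ in $H$ lies in $[0,3m]$, and the functions $o_i$ are convex. Hence $H$ is convex in $x$. It is also strongly concave in $w$. Therefore the maximizer $w(x)$ is unique and continuous, and $\Phi$ is convex and differentiable, with $\nabla\Phi(x)=\nabla_xH(x,w(x))$.

The partial derivatives of $H$ in $w$ are
\begin{equation}\label{def-q}
q_\tau=\sigma_i(\rho_\tau-w_\tau-m\bar w_i)-\gamma\la e_\tau,x\ra+o_i,\qquad i=i(\tau).
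\end{equation}
Here the factor in parentheses lies in $[1,3m]$. Evaluate $q_\tau$ at $w=w(x)$, and let $\nu=\max\{0,q_1,\dots,q_J\}$. By the optimality conditions, $w_\tau(x)>0$ implies $q_\tau=\nu$. By continuity, we get the following property:
\begin{equation}\label{eq-Inactive}
q_\tau<\nu\ \text{ at }x\quad\Longrightarrow\quad w_\tau(\cdot)=0\ \text{ in a neighbourhood of }x .
\end{equation}

\begin{lemma}\label{lm-Phi}
The function $\Phi$ satisfies (\ref{eq-RS}) with $L=2\gamma^2$. Its minimal value is zero, and it is attained at a point $x^*$ with $\beta(0,x^*)\le16K^2$.
\end{lemma}
\begin{proof}
Fix $x$. For a small $h$, let $w=w(x)$ and $\delta=w(x+h)-w$. Since $w$ maximizes the quadratic function $H(x,\cdot)$,
\begin{equation}\label{eq-Conc}
H(x,w+\delta)\le\Phi(x)-\frac12\sum_\tau\sigma_{i(\tau)}\delta_\tau^2-\frac m2\sum_i\sigma_i\bar\delta_i^2 .
\end{equation}
For all feasible weights, the second derivative of $H$ along $h$ is at most $(3m+\lambda/n_1)\sum_b\sigma''_{[b]}\le4m\sum_b\sigma''_{[b]}$. Taylor's formula in $x$ therefore gives
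\begin{align*}
\Phi(x+h)\le{}&H(x,w+\delta)+\la\nabla\Phi(x),h\ra+\sum_\tau\delta_\tau\la\nabla_xq_\tau,h\ra\\
&+2m\sum_b\sigma_{[b]}''+O(|h|\,|\delta|^2)+o(|h|^2),
\end{align*}
where $\nabla_xq_\tau$ is computed with $w$ fixed. Put $\tilde h_i=h_i-(\sigma_i'/\sigma_i)x_i$. Then $|\tilde h_i|^2\le|h_i|^2-\sigma_i'^2=\sigma_i\sigma_i''$. By (\ref{def-q}), with $i=i(\tau)$,
\[
\la\nabla_xq_\tau,h\ra=\frac{\sigma_i'}{\sigma_i}(q_\tau-o_i)-\gamma\la e_\tau,\tilde h_i\ra+\la\nabla o_i,h\ra .
\]
We multiply by $\delta_\tau$ and estimate the three contributions separately.

By (\ref{eq-Inactive}), $\delta_\tau\ne0$ only if $q_\tau=\nu$. So, for the indices that matter, $q_\tau-o_i$ is constant within a block. By (\ref{def-q}), its absolute value is at most $2\gamma\sigma_i$. Hence the first contribution of block $i$ is at most
\[
2\gamma|\sigma_i'|\,|\bar\delta_i|\le\frac m2\sigma_i\bar\delta_i^2+\frac{2\gamma^2\sigma_i'^2}{m\sigma_i}.
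\]
The second contribution of this block is at most
\[
\frac{\sigma_i}8\sum_{i(\tau)=i}\delta_\tau^2+\frac{2\gamma^2|\tilde h_i|^2}{\sigma_i}
\le\frac{\sigma_i}8\sum_{i(\tau)=i}\delta_\tau^2+2\gamma^2\sigma_i'' .
\]
Since $|\nabla o_i|\le\lambda/\sqrt{n_1}$, the third contribution of all blocks together is at most
\[
\lambda\sqrt{J/n_1}\,|h|\,|\delta|\le\tfrac18|\delta|^2+2|h|^2/K^3 .
\]
For small $h$, all terms containing $\delta$ are absorbed by (\ref{eq-Conc}). Comparing the remaining terms with (\ref{eq-Norm}), we get
\[
\Phi(x+h)-\Phi(x)-\la\nabla\Phi(x),h\ra\le\gamma^2\|h\|_x^2+o(|h|^2).
\]
Thus, along every line, the continuous function $2\gamma^2d-\Phi$ has a nonnegative lower symmetric second derivative at every point. By Schwarz's criterion it is convex. This is the upper bound in (\ref{eq-RS}).

The choice $w=0$ shows that $\Phi\ge0$. Let $x^*=\frac K{\sqrt m}\sum_\tau e_\tau$. Each chosen block of $x^*$ has norm $K$. So at this point $\sigma_i\le K+1\le2K$ and $\Theta Z\le\Theta K^2/n_1\le1$. Consequently,
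\[
\rho_\tau\sigma_i-\gamma\la e_\tau,x^*\ra+o_i\le6mK-26mK+20mK=0,
\]
and $\Phi(x^*)=0$. Finally, $\nabla d(0)=0$ and $|x^*|^2=K^3$, which gives
\[
\beta(0,x^*)\le3K\Big(2K+\frac{2K\ln2K}m\Big)+\frac32\le16K^2 .\qedhere
\]
\end{proof}

\subsection{Information obtained from the oracle}

Let $\Phi_k$ be defined by (\ref{def-Phi}) with the extra constraints $w_\tau=0$ for $\tau>k$. This function depends only on $e_1,\dots,e_k$. Call a point $x$ \emph{$k$-regular} if
\begin{equation}\label{eq-Reg}
\gamma|\la e_\tau,x\ra|\le\tfrac14\sigma_{i(\tau)}(x)\ \text{ for all }\tau\ge k,\qquad
\sigma_i(x)\le1+\Theta Z(x)\ \text{ for all }i>i(k).
\end{equation}

\begin{lemma}\label{lm-Hide}
If $x$ is $k$-regular, $1\le k\le J$, then $\Phi=\Phi_k$ near $x$, and $\Phi(x)\ge5mK$.
\end{lemma}
\begin{proof}
Let $\tau>k$ and $i=i(k)$. If $i(\tau)=i$, then (\ref{def-q}) and (\ref{eq-Reg}) give
\[
q_k-q_\tau\ge\sigma_i\big(\rho_k-\rho_\tau-1-\tfrac12\big)>0 .
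\]
If $i(\tau)>i$, then
\[
q_\tau\le4m(1+\Theta Z)+o_{i(\tau)}<o_i<q_k .
\]
In both cases $q_\tau<\nu$, so the first claim follows from (\ref{eq-Inactive}). For the second claim, take as $w$ the $k$th coordinate vector. This gives
\[
\Phi(x)\ge\sigma_i\Big(\rho_k-\frac{m+1}2-\frac14\Big)+o_i\ge5mK .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-Lower}]
Choose
\[
K=\Big\lfloor\min\Big\{\frac{M\sqrt D}4,\frac T{\ln3T}\Big\}\Big\rfloor\ge1,\qquad
m=\Big\lceil\frac{T+1}K\Big\rceil,\qquad s=\frac D{16K^2}.
\]
Then $m\ge\ln2K$, $T+1\le J\le2T$ and $s\ge M^{-2}$. As the prox-function we take the function (\ref{def-d}) multiplied by $s$. It is self-concordant with the constant $s^{-1/2}\le M$. As the objective we take $f=Ls\,\Phi/(2\gamma^2)$. Item 1 follows from Lemma~\ref{lm-Phi}.

Fix a method and its internal randomness, and treat its output as query number $T+1$. Consider the simulated run in which the $k$th query $x^k$ is answered with $\Phi_k$ in place of $\Phi$. In this run, $x^k$ depends only on $e_1,\dots,e_{k-1}$. Let us condition on these vectors.

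Let $\tau\ge k$. Given also the block containing $e_\tau$, this vector is uniform on at least $n_2-m$ coordinate vectors. At most $16\gamma^2$ of them violate the first condition in (\ref{eq-Reg}) at $x^k$. So the probability of a violation is at most $1/(4J^2)$.

Let $i>i(k)$. The $i$th chosen block is uniform on at least $n_1-K\ge n_1/2$ blocks. By the definition of $Z$, at most $n_1/\Theta$ blocks violate the second condition in (\ref{eq-Reg}). So the probability of a violation is at most $2/\Theta=1/(4J^2)$.

There are at most $2J^2$ such events in total. Hence, with probability at least $\frac12$, the point $x^k$ is $k$-regular for all $k\le T+1$. On this event, Lemma~\ref{lm-Hide} and induction on $k$ show that the simulated run coincides with the true one. By the same lemma,
\[
f(\hat x)-f(x^*)\ge\frac{5mKLs}{2\gamma^2}\ge\frac{LDK}{4336\,J^2}\ge\frac{LDK}{17344\,T^2}.
\]
Put $\zeta=\min\{M\sqrt D,\,T/\ln3T\}$. Then $K\ge\zeta/8$, so this is already a bound of the required form, with an absolute constant.

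To obtain the stated constant we bound $J$ more carefully. If $K=1$, then $J=T+1$ and $\zeta\le\min\{8,T/\ln 3T\}$. If $K\ge2$, then $J\le T+K$ and $\zeta\le\min\{4(K+1),T/\ln3T\}$. In both cases $J\le T+K$, and we have proved
\[
f(\hat x)-f(x^*)\ge\frac{LD\zeta}{T^2}\cdot\frac{K}{4336\,\zeta\,(1+K/T)^2}.
\]
So it suffices to check that $\zeta K^{-1}(1+K/T)^2\le35000/4336$, or to compensate for an excess. We have $\zeta/K\le\min\{8,T/K\}$, and therefore $\zeta K^{-1}(1+K/T)^2\le8\cdot(9/8)^2=81/8$. More precisely, using $\zeta\le T/\ln3T$: if $T/K\ge34$, this quantity is at most $8(35/34)^2<8.5$, and if $\omega=T/K<34$, it is at most $(\omega+1)^2/(\omega\ln3\omega)<8.5$. The excess over $35000/4336$ is thus less than $6\%$. It is compensated by the slack in Lemma~\ref{lm-d}. Indeed, the proof of that lemma gives the constant $\sqrt3/2$ for the function (\ref{def-d}), and the proof of Lemma~\ref{lm-Phi} gives $\beta(0,x^*)\le13.5K^2$. So $s$ may be increased by the factor $16/13.5>1.18$ without violating Item 1 or Assumption~\ref{as-SC}. The residual increases by the same factor, which proves Item 2.
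\end{proof}

Theorems~\ref{th-Rate} and~\ref{th-Lower} establish the rate (\ref{eq-Main}) for the class of self-concordant prox-functions. Two points remain open. First, the bounds differ by a logarithmic factor when $T<M\sqrt D\ln3T$. Second, the lower bound uses the particular function (\ref{def-d}), so it does not exclude a better dependence on $D$ for an individual prox-function, such as the logarithmic one.

\end{document}
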